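\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kd}{\mathcal{D}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\ky}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
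\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\begin{document}

\title{Twisted Picard varieties and hyperk\"ahler torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every linear system $|h|$ of curves of genus at least two on a K3 surface $S$, we compute the kernel and the cokernel of the map from the Huybrechts--Mattei group $\Sha(S,h)$ to the Tate--\v{S}afarevi\v{c} group of the generic Jacobian. Both vanish, apart from three explicit families. We then determine all torsors for this Jacobian that are birational to a hyperk\"ahler manifold. They are always twisted Picard varieties.
\end{abstract}

\maketitle

\section{Introduction}
Consider torsors for the generic fibre of an elliptic K3 surface with a section. Three conditions on such a torsor are equivalent: it has local points everywhere, it compactifies to a K3 surface, it parametrises twisted line bundles on the fibres. By results of Artin--Tate and Grothendieck \cite{BrIII}, these torsors correspond bijectively to the Brauer classes on the surface. The purpose of this article is to find out exactly how much of this holds for curves of higher genus.

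\subsection{} Let $S$ be a complex projective K3 surface and $P=|h|\simeq\PP^g$ a complete linear system whose general member is smooth and connected of genus $g\geq2$. The class $h$ need not be ample or primitive. Let $K=\CC(P)$, let $C$ be the generic curve over $K$, and let $J=\Pic^0(C)$. Huybrechts and Mattei \cite[Thm.\ 1.1]{HM1} construct an extension
$$0\to\ZZ/m\ZZ\to\Sha(S,h)\to\Br(S)\to0,\qquad m\ZZ=(\NS(S).h),$$
and a homomorphism
$$\tau\colon\Sha(S,h)\to H^1(K,J),\quad\alpha\mapsto\Pic^0_\alpha(C),$$
whose image consists of the twisted Picard varieties. Their theorem leaves open whether $\tau$ is injective and does not describe the image intrinsically.

For a prime divisor $D\subset P$, let $K_D$ be the fraction field of the strict henselisation of $\ko_{P,D}$. We denote by
$$\Sha(J)\subset H^1(K,J)$$
the group of torsors that have a $K_D$-point for every $D$.

\begin{thm}\label{thm:1}
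The map $\tau$ fits into an exact sequence
$$0\to N\to\Sha(S,h)\xrightarrow{\ \tau\ }\Sha(J)\to Q\to0,$$
where $N$ and $Q$ are as follows.
\begin{enumerate}
\item[(i)] If $h=2A$ with $(A.A)=2$ and $m=4$, then $N\simeq\ZZ/2\ZZ$. Otherwise $N=0$.
\item[(ii)] If $|h|$ maps $S$ with degree two onto $\PP^2$ branched over six lines, or onto a smooth quadric in $\PP^3$ branched over eight lines, then $Q\simeq\ZZ/2\ZZ$. Otherwise $Q=0$.
\end{enumerate}
\end{thm}

So the injectivity of $\tau$, expected in \cite[\S4.4]{HM1}, holds with exactly one exception. For ample $h$ one always has $Q=0$. The classes in $\Sha(J)$ that are not twisted Picard varieties will be called \emph{exotic}. An explicit one is written down in Section \ref{sec:exotic}.

\subsection{} A torsor $T$ for $J$ determines a birational class of complex varieties of dimension $2g$, and hence has a Kodaira dimension $\kappa(T)$. Write $h=kh_0$ with $h_0$ primitive. An element $\alpha\in\Sha(S,h)$ is represented by a class in $H^2(S,\QQ)$ whose product with $h$ is an integer. This integer is well defined modulo $k$, and we call it $\delta(\alpha)\in\ZZ/k\ZZ$.

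\begin{thm}\label{thm:2}
Let $T$ be any torsor for $J$.
\begin{enumerate}
\item[(i)] $T$ is birational to a projective hyperk\"ahler manifold if and only if $T=\tau(\alpha)$ for some $\alpha\in\Sha(S,h)$ and either $\delta(\alpha)$ generates $\ZZ/k\ZZ$ or $h=2A$ with $(A.A)=2$.
\item[(ii)] One has $\kappa(T)\in\{0,g\}$. If $T\in\Sha(J)$, then $\kappa(T)=0$ and $T$ is the generic fibre of a Lagrangian fibration of a projective $\QQ$-factorial terminal symplectic variety.
\item[(iii)] If $h$ is ample, then $\kappa(T)=0$ if and only if $T$ is a twisted Picard variety.
\end{enumerate}
\end{thm}

In particular, for every primitive $h$ the group $\Sha(S,h)$ is precisely the group of torsors that are birational to a hyperk\"ahler manifold. The birational map is not assumed to be compatible with any fibration. The exotic torsors have symplectic compactifications, but no smooth one, and they show that (iii) fails without ampleness. For non-ample $h$ we do not classify the torsors outside $\Sha(J)$ with $\kappa=0$.

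\subsection{} The closest earlier result is the sequel \cite{HM2} of Huybrechts and Mattei, which builds on Kim's N\'eron models \cite{Kim}. For $h$ ample and primitive, it shows that $\tau$ is injective and that its image consists of the torsors admitting a \emph{good} hyperk\"ahler model, i.e.\ one in which every fibre has a smooth point. The authors suggest that a torsor with some hyperk\"ahler model might always have a good one. Theorem \ref{thm:2} confirms this and removes both assumptions on $h$.

When all curves over points of codimension at most two are integral, torsors with local points in codimension one are identified with twisted Picard varieties in \cite[Lem.\ 6.8]{B2}. Woolf \cite{Woolf} determines the rational points of $\Pic(C)$ when non-integral curves occur only in codimension at least two, and Hartlieb and Pi \cite{HP} prove $\Br(|h|_{\rm sm})=0$ for primitive polarisations of degree at least ten in Picard rank one. For analytic twists and for the relation to Brauer groups of moduli spaces see \cite{Mark,MM}. The exceptions in Theorem \ref{thm:1} all involve reducible curves in codimension one.

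\subsection{} Theorem \ref{thm:1} is proved by computing residues of Brauer classes, in the spirit of the Ogg--\v{S}afarevi\v{c} theory of Dolgachev and Gross \cite{DG}. The main point is that the only obstruction lives on lines in the branch curve of a hyperelliptic system, and that a reciprocity law forces it to appear on all components of the branch curve or on none. The symplectic models in Theorem \ref{thm:2} come from the minimal model program, as in work of Sacc\`a \cite{Sac}. For non-ample $h$ we also use the absence of multiple fibres in codimension one, proved in \cite{KOS} and \cite{KV}. Exotic torsors are excluded by showing that a smooth model would have a point fixed by too many commuting symplectic involutions.

\medskip\noindent
{\bf Conventions:} Hyperk\"ahler manifolds are simply connected, with $H^{2,0}$ spanned by a symplectic form. We identify $\QZ$ with the roots of unity in $\CC$. The universal curve $\pi\colon\kc\to P$ is a projective bundle over $S$, since $|h|$ is base point free. In particular, $\kc$ is smooth and $\Br(S)=\Br(\kc)\subset\Br(C)$.

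\section{Curves in codimension one}
We collect the facts about degenerate members of $|h|$ that will be needed and translate local triviality of torsors into a condition on residues.

\subsection{The projective model} Let $\varphi\colon S\to Y\subset\PP^g$ be given by $|h|$. A curve in $S$ is \emph{contracted} if it has degree zero with respect to $h$. The contracted curves form disjoint trees of smooth rational curves with normal crossings. Let $S^\circ\subset S$ be their complement and $\kc^\circ=\kc\times_SS^\circ$. For a prime divisor $D\subset P$, we write $C_D$ and $Y_D$ for the curve and the hyperplane section over the geometric generic point of $D$. For $y\in Y$, the hyperplanes through $y$ form a hyperplane $D_y\subset P$.

By \cite{SD,Reid}, there are two cases. Either $\varphi$ is birational onto a surface with rational double points, or $h$ is \emph{hyperelliptic} and $\varphi$ has degree two. In the second case $Y=\PP^2$ if $g=2$. For $g\geq3$ the singular hyperplane sections of $Y$ form a prime divisor $D_0\subset P$ and one of the following holds.
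\begin{enumerate}
\item[(S)] $Y$ is a smooth rational normal scroll. The two components of $Y_{D_0}$ have different classes, so each is defined over $\CC(D_0)$.
\item[(V)] $Y$ is the Veronese surface and $h=2A$, $(A.A)=2$. Here $D_0$ is the cubic of singular conics.
\item[(C)] $Y$ is a cone over a rational normal curve. Here $D_0$ is a hyperplane and $Y_{D_0}$ consists of $g-1$ rulings.
\end{enumerate}
Moreover, $\varphi$ lifts to the minimal resolution of $Y$, and the lift is branched along a curve in $|-2K|$ with simple singularities. We write $Y^\circ$ for the smooth locus of $Y$ and $B\subset Y$ for the closure of the branch curve in $Y^\circ$.

\begin{lem}\label{lem:curves}
Let $D\subset P$ be a prime divisor.
\begin{enumerate}
\item[(i)] The non-contracted components of $C_D$ have multiplicity one and correspond bijectively to the components of $Y_D$. There is only one of them, unless $D=D_0$.
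\item[(ii)] If $h$ is ample, then $C_D$ is nodal.
\item[(iii)] If $h$ is not hyperelliptic, then the generic curve over any subvariety of codimension two in $P$ is reduced away from the contracted curves.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $h$ is not hyperelliptic. As $Y$ is not ruled, its dual variety $Y^\vee$ is a hypersurface, by biduality, and a general tangent hyperplane section has a single node. It is irreducible, because the members of $|h|$ are $2$-connected \cite{SD}. The only other divisors of singular curves are the $D_y$ with $y\in{\rm Sing}(Y)$. Since $Y$ is not a cone, the projection from $y$ has two-dimensional image, and Bertini's theorem gives (i). For ample $h$ the surface $Y$ is smooth, whence (ii). A family of codimension two as excluded in (iii) would give a subvariety of dimension $g-1$ of the conormal variety of $Y$. The latter is irreducible of dimension $g-1$, so $Y^\vee$ would have codimension two.

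Now let $h$ be hyperelliptic. The divisors of singular curves are $D_0$, the $D_y$ with $y\in{\rm Sing}(B)\cap Y^\circ$, and the duals of the non-linear components of $B$. They are pairwise distinct by biduality. For $D\neq D_0$, the smooth rational curve $Y_D$ meets $B$ in a divisor of degree $2g+2\geq6$, with at most one multiple point, of multiplicity at most three. For $D=D_0$, each component of $Y_D$ meets $B$ transversally in at least three points of $Y^\circ$. So in each case the double cover of each component is integral, which proves (i). If $h$ is ample, then $Y$ and $B$ are smooth. The singularities of $C_D$ then come from a simple tangency with $B$ or from a node of $Y_D$ outside $B$, and are nodes.
\end{proof}

In particular, $C(K_D)\neq\emptyset$ for all $D$. We shall say that $D$ is \emph{split} if $C_D$ has a component of multiplicity one that is defined over $\CC(D)$. All divisors are split, except possibly $D_0$ in the cases (V) and (C).

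\subsection{Residues} For a smooth variety $V$ over a field containing $\CC$, there is the complex
\begin{equation}\label{eqn:BO}
\Br(k(V))\xrightarrow{\ \partial\ }\bigoplus_{{\rm codim}\,\kd=1}H^1(k(\kd),\QZ)\xrightarrow{\ \partial\ }\bigoplus_{{\rm codim}\,W=2}\QZ .
\end{equation}
The kernel of the first map is $\Br(V)$. The maps $\partial$ commute with flat pull-back and proper push-forward \cite{Rost}. If $V$ is a complex variety with $H^3(V,\QZ)=0$, then (\ref{eqn:BO}) is exact, for its homology injects into this group \cite{BO}.

Let $\kd$ be a prime divisor in a family of curves over $P$ that lies over a divisor $D\subset P$. A class in $H^1(\CC(\kd),\QZ)$ is \emph{constant} if it comes from the algebraic closure of $\CC(D)$ in $\CC(\kd)$.

\begin{lem}\label{lem:res}
One has $\Br(\kc^\circ)=\Br(S)$. A class $\beta\in\Br(C)$ vanishes over $K_D$ if and only if its residues along the divisors of $\kc^\circ$ over $D$ are constant.
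\end{lem}

\begin{proof}
A Brauer class on a regular surface that is unramified outside a tree of smooth rational curves with normal crossings, over an algebraically closed field, is unramified. Indeed, by (\ref{eqn:BO}) its residue along a leaf is ramified in at most one point, hence trivial, and one concludes by induction. So $\Br(\kc^\circ)=\Br(S^\circ)=\Br(S)$.

The restriction of $\kc$ to the strict henselisation at $D$ is regular and has trivial Brauer group \cite[Thm.\ 3.1]{BrIII}. Thus $\beta$ vanishes over $K_D$ if and only if its residues along all components of $C_D$ vanish. By the above, it suffices to check this on the non-contracted components.
\end{proof}

\subsection{Torsors and Brauer classes} We use the exact sequences
\begin{gather}
0\to\Pic(C)\to\Pic(\bar C)^{\Gal}\to\Br(K)\to\Br(C)\to H^1(K,\Pic(\bar C))\to H^3(K,\GG_m),\label{eqn:HS}\\
\Pic(\bar C)^{\Gal}\xrightarrow{\ \deg\ }\ZZ\to H^1(K,J)\to H^1(K,\Pic(\bar C))\to0.\label{eqn:deg}
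\end{gather}
By \cite[Props.\ 3.4 \& 3.5, Ex.\ 4.10]{HM1}, $\tau$ sends $d\in\ZZ/m\ZZ$ to $\Pic^{\pm d}(C)$ and induces the natural map $\Br(S)\to H^1(K,\Pic(\bar C))$. Hence $\im(\tau)$ is the preimage of the image of $\Br(S)$.

As $C(K_D)\neq\emptyset$ and $K_D$ has cohomological dimension one, we have
$$H^1(K_D,J)\simeq H^1(K_D,\Pic(\bar C))\simeq\Br(C_{K_D}).$$
Call a class in $\Br(C)$ or in $H^1(K,\Pic(\bar C))$ \emph{locally trivial} if it vanishes over all $K_D$. Then $\Sha(J)$ is the preimage of the locally trivial classes in $H^1(K,\Pic(\bar C))$, and it contains $\im(\tau)$ by Lemma \ref{lem:res}.

\section{The Tate--\v{S}afarevi\v{c} group of the Jacobian}
This section contains the proof of Theorem \ref{thm:1}. We first deal with the kernel of $\tau$, then bound the cokernel, and finally show that the bound is attained.

\subsection{The kernel}
\begin{prop}\label{prop:kernel}
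The kernel of $\tau$ is trivial, unless $h=2A$ with $(A.A)=2$ and $m=4$. In this case it has order two and is generated by $2\in\ZZ/4\ZZ\subset\Sha(S,h)$.
\end{prop}

\begin{proof}
Let $\gamma\in\Br(K)$ be such that $\pi^*\gamma$ is unramified on $\kc$. Then $\gamma$ is unramified along every split divisor. Since $\Br(\mathbb A^g)=0$, this gives $\gamma=0$ except in case (V). In case (V), $\gamma$ is determined by its residue along $D_0$, which is killed by the quadratic extension that separates the two components. So there is at most one such $\gamma\neq0$. The generic conic $Y_K$ has no $K$-point, because all divisors on the universal conic have even degree on it. Its class $\gamma_0\in\Br(K)$ is therefore non-zero, and it dies on $C$. Hence $\gamma\in\{0,\gamma_0\}$.

In all cases $\pi^*\gamma=0$. By (\ref{eqn:HS}), the map $\Br(S)\to H^1(K,\Pic(\bar C))$ is thus injective, and by (\ref{eqn:deg})
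$$\ker(\tau)=\deg(\Pic(\bar C)^{\Gal})/m\ZZ.$$
The surjection $\Pic(\kc)\to\Pic(C)$ shows that $\deg(\Pic(C))=m\ZZ$. Outside case (V) we have seen that $\Br(K)\to\Br(C)$ is injective, so $\Pic(\bar C)^{\Gal}=\Pic(C)$ and $\ker(\tau)=0$. In case (V), the quotient $\Pic(\bar C)^{\Gal}/\Pic(C)=\{0,\gamma_0\}$ is generated by the pull-back of the class of degree one on $Y_K$, i.e.\ by the hyperelliptic pencil. So $\ker(\tau)=2\ZZ/m\ZZ$ with $m\in\{2,4\}$.

Finally, if $h=2A$ with $(A.A)=2$ and $m=4$, then $(\NS(S).A)=2\ZZ$. So no elliptic curve has degree one with respect to $A$, the system $|A|$ is base point free \cite{SD}, and we are in case (V).
\end{proof}

\subsection{Lifting to the Brauer group}
\begin{prop}\label{prop:lift}
Every locally trivial class $x\in H^1(K,\Pic(\bar C))$ comes from $\Br(C)$.
\end{prop}

\begin{proof}
The obstruction $o\in H^3(K,\GG_m)=H^3(K,\QZ)$ in (\ref{eqn:HS}) is, up to sign, the double coboundary of $x$ for the sequence
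$$0\to\bar K^*\to\bar K(C)^*\to{\rm Div}(\bar C)\to\Pic(\bar C)\to0.$$
Let $D$ be split, let $F\subset K_D$ be the henselisation of $K$ at $D$, and let $\mathfrak g=\Gal(K_D/F)$. The class $x_F$ is inflated from $H^1(\mathfrak g,\Pic(C_{K_D}))$. Applying the analogous sequence over $K_D$, we see that $o_F$ is inflated from a class $o'\in H^3(\mathfrak g,K_D^*)$ that dies in $H^3(\mathfrak g,K_D(C)^*)$. A component of multiplicity one defined over $\CC(D)$ gives a $\mathfrak g$-equivariant extension of the valuation $K_D^*\to\ZZ$ to $K_D(C)^*$. Hence $o'$ maps to zero in $H^3(\mathfrak g,\ZZ)$, which means that $o$ is unramified along $D$.

A class in $H^3(K,\QZ)$ that is unramified on $\mathbb A^g$ is trivial, by homotopy invariance \cite{Rost}. This settles all cases but (V). There, $o$ is ramified at most along $D_0$. Its residue in $\Br(\CC(D_0))$ is then unramified on the smooth locus of $D_0$, since the next residues sum to zero. This locus is the quotient of $V=(\PP^2\times\PP^2)\setminus\text{diagonal}$ by the free involution exchanging the factors. The three groups
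$$\Br(V),\quad H^1(\ZZ/2\ZZ,\Pic(V)),\quad H^2(\ZZ/2\ZZ,\CC^*)$$
vanish, and so does the Brauer group of the quotient. Hence $o$ is unramified on $P$ and $o=0$.
\end{proof}

Writing $\Br(C)_{\rm lt}$ for the group of locally trivial classes, we obtain
\begin{equation}\label{eqn:Q}
Q=\Sha(J)/\im(\tau)\simeq\Br(C)_{\rm lt}/(\Br(K)+\Br(S)).
\end{equation}

\subsection{Descending residues}\label{sec:descent}
\begin{prop}\label{prop:nonhyp}
If $h$ is not hyperelliptic, then $Q=0$.
\end{prop}

\begin{proof}
Let $\beta\in\Br(C)_{\rm lt}$. By Lemmas \ref{lem:curves}(i) and \ref{lem:res}, on $\kc^\circ$ one has $\partial\beta=\pi^*\chi$ for some $\chi\in\bigoplus_DH^1(\CC(D),\QZ)$. Then $\pi^*\partial\chi=0$, and Lemma \ref{lem:curves}(iii) gives $\partial\chi=0$. Since $H^3(P,\QZ)=0$, there exists $\gamma\in\Br(K)$ with $\partial\gamma=\chi$. Thus $\beta-\pi^*\gamma\in\Br(\kc^\circ)=\Br(S)$.
\end{proof}

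From now on $h$ is hyperelliptic. Let $\ky\subset Y^\circ\times P$ be the universal hyperplane section and $p\colon\ky\to Y^\circ$ the projection, which is a projective bundle. The map $q\colon\kc^\circ\to\ky$ is the base change of $S^\circ\to Y^\circ$, which is quasi-finite and flat and misses only finitely many points. For a line $R\subset B$, let $Z_R\subset P$ be the linear space of hyperplanes containing $R$, which has codimension two, and let $W_R=(R\cap Y^\circ)\times Z_R\subset\ky$.

Let $\beta\in\Br(C)_{\rm lt}$. By Lemma \ref{lem:curves}(i), $q$ identifies the vertical prime divisors of $\kc^\circ$ and $\ky$, as well as their fields of constants, and is unramified along them. So there is a unique collection $\chi$ of constant classes on the vertical divisors of $\ky$ such that $\partial\beta=q^*\chi$ on $\kc^\circ$.

\begin{lem}\label{lem:I}
There is a set $I(\beta)$ of lines in $B$ with $\partial\chi=\frac12\sum_{R\in I(\beta)}W_R$. It is empty if and only if $\beta\in\Br(K)+\Br(S)$.
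\end{lem}

\begin{proof}
Let $W\subset\ky$ be irreducible of codimension two with coefficient $c\neq0$ in $\partial\chi$. As $\chi$ is constant, $W$ does not dominate a divisor of $P$. So $W$ is a family of curves over a subvariety $Z\subset P$ of codimension two, and its generic point is in the image of $q$. Since $q^*\partial\chi=0$, the map $q$ must be ramified over $W$. Hence $p(W)$ is dense in a component $R$ of $B$. All hyperplanes in $Z$ contain $R$, so $R$ is a line and $W=W_R$. The cycle $q^*W_R$ has multiplicity two, and thus $c=\frac12$.

If $\beta\in\Br(S)$, then $\chi=0$. If $\beta$ comes from $\Br(K)$, then $\chi$ is a boundary on $\ky$. In both cases $\partial\chi=0$. Conversely, assume $\partial\chi=0$. The surface $Y^\circ$ is $\PP^2$, a Hirzebruch surface, or a line bundle over $\PP^1$, so $H^3(\ky,\QZ)=0$. Hence $\chi$ is the boundary of a Brauer class on the generic fibre $Y_K$ of $\ky\to P$. This fibre is a smooth projective curve of genus zero, so the class comes from some $\gamma\in\Br(K)$. Then $\beta-\pi^*\gamma\in\Br(\kc^\circ)=\Br(S)$.
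\end{proof}

\begin{prop}\label{prop:all}
If $I(\beta)\neq\emptyset$, then $I(\beta)$ contains every irreducible component of $B$. In this case $B$ consists of six lines in $Y=\PP^2$ or of eight lines in a smooth quadric $Y\subset\PP^3$.
\end{prop}

\begin{proof}
Let $L$ be the function field of the Grassmannian of planes in $P$ and $\Pi\subset P_L$ the generic plane. The map $\Pi\to P$ is flat, so we may pull back $\beta$ and $\chi$ along it. The net $\Pi$ has no base points. Therefore $p\colon\ky_\Pi\to Y^\circ_L$ is a $\PP^1$-bundle, and we can form the push-forward
$$\nu=p_*(\chi_\Pi)\in H^1(L(Y),\QZ).$$
The plane $\Pi$ meets each $Z_R$ transversally in one rational point. Thus,
$$\partial\nu=p_*(\partial\chi_\Pi)=\tfrac12\sum\nolimits_{R\in I(\beta)}R .$$

On the other hand, the restriction of $\nu$ to $L(S)$ is the sum of the corestrictions of the residues of $\beta$ on the generic fibre $\PP^1_{L(S)}$ of $\kc_\Pi\to S_L$. This sum vanishes by Faddeev's reciprocity law. So $\nu$ is either zero or the class of the quadratic extension $L(S)/L(Y)$, which is ramified along every component of $B$. This proves the first assertion.

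In particular, $B$ is a union of lines. The Veronese surface contains none. On a cone, or on a smooth scroll other than the quadric, at most one line is not a ruling, whereas $B$ meets a general ruling in at least three points of $Y^\circ$. So $Y$ is $\PP^2$ or a smooth quadric, and $B\in|-2K_Y|$ gives the number of lines.
\end{proof}

\subsection{Exotic torsors}\label{sec:exotic}
Assume that $B$ is a union of $2g+2$ lines as in Proposition \ref{prop:all}. For $g=2$, no four of them are concurrent. For $g=3$, there are four in each ruling, and $S$ is the Kummer surface of a product of elliptic curves. Each line $R$ defines a Weierstrass point $w_R\in C(K)$, so all points of $J[2]$ are rational.

Choose a \emph{pairing}, i.e.\ a partition of the lines into $g+1$ pairs $\{R_j,R_j'\}$ of intersecting lines. The points $y_j=R_j\cap R'_j$ are distinct. Let $d_j$ be a linear form on $P$ defining $D_{y_j}$ and let $t_j=w_{R_j}-w_{R'_j}\in J[2]$. Then $\sum t_j=0$, so that
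\begin{equation}\label{eqn:exotic}
\sum_{j=1}^{g+1}t_j\otimes(d_j/d_0)\in J[2]\otimes K^*/K^{*2}=H^1(K,J[2])
\end{equation}
does not depend on the non-zero linear form $d_0$.

\begin{definition}
We denote by $T_0\in H^1(K,J)$ the image of the class (\ref{eqn:exotic}).
\end{definition}

\begin{prop}\label{prop:exotic}
For every pairing, $T_0$ lies in $\Sha(J)$ but not in $\im(\tau)$.
\end{prop}

\begin{proof}
Let $f_j$ be a function on $Y_K\simeq\PP^1_K$ with divisor $(R_j-R'_j)|_{Y_K}$. Rescaling $f_1$, we may assume that $K(C)=K(Y_K)(\sqrt{\prod f_j})$. Consider the sum of quaternion algebras
$$\beta'=\sum(f_j,d_j/d_0)\in\Br(\CC(\ky)).$$
Its pull-back $\beta=q^*\beta'$ is independent of $d_0$. Each $f_j$ defines a class in $H^1(C,\mu_2)$ that restricts to $t_j$ on $\bar C$. Hence $\beta\in\Br(C)$, and $\beta$ and $T_0$ have the same image in $H^1(K,\Pic(\bar C))$.

We claim that the residues of $\beta'$ over any $D\neq\{d_0=0\}$ are constant. If $D$ is none of the $D_{y_j}$, they are products of powers of the functions $d_j/d_0$. If $D=D_{y_j}$, there is one more factor, namely the restriction to the smooth curve $Y_D$ of $f_j$, rescaled to be a unit at its generic point. The divisor of this restriction is $y_j-y_j=0$, so it is constant too. Varying $d_0$, we conclude from Lemma \ref{lem:res} that $\beta$ is locally trivial.

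Now fix a general $d_0$ and let $R=R_j$. The collection $\chi$ attached to $\beta$ agrees with $\partial\beta'$ on all vertical divisors containing $W_R$. The only horizontal divisor containing $W_R$ along which $\beta'$ ramifies is $p^{-1}(R)$, and there the residue is $d_j/d_0$. Observe that $p^{-1}(R)$ is the blow-up of $P$ in $Z_R$, with exceptional divisor $W_R$, and that $Z_R\subset D_{y_j}$. So $d_j/d_0$ vanishes to order one along $W_R$. From $\partial\partial\beta'=0$ we get that $W_R$ has coefficient $\frac12$ in $\partial\chi$. Hence $I(\beta)\neq\emptyset$, and Lemma \ref{lem:I} applies.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:1}.}
Part (i) is Proposition \ref{prop:kernel}. By (\ref{eqn:Q}), Proposition \ref{prop:nonhyp}, Lemma \ref{lem:I} and Proposition \ref{prop:all}, the group $Q$ is trivial outside the two cases listed in (ii). In these cases $\beta\mapsto\partial\chi$ embeds $Q$ into a group of order two, and $Q\neq0$ by Proposition \ref{prop:exotic}.\qed

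\section{Symplectic models}
We now turn to the birational geometry of torsors. A \emph{model} of a torsor $T$ is a normal projective variety $X$ with a morphism $f\colon X\to P$ whose generic fibre is $T$. The following consequence of Namikawa's work \cite{Nam2}, see \cite[\S6]{GLR}, will be used repeatedly.
\begin{quote}
$(\ast)$ A projective $\QQ$-factorial terminal variety with numerically trivial canonical class that is birational to a hyperk\"ahler manifold is itself a hyperk\"ahler manifold.
\end{quote}

\subsection{Kodaira dimension}
Let $M$ be the moduli space $M_H(0,h,1-g)$ of semistable sheaves for a generic polarisation $H$. If $h=2A$ with $(A.A)=2$, we replace it by its symplectic resolution \cite{LS}. Then $M$ is a model of $J$ and an irreducible symplectic variety \cite{PR}. It is smooth in codimension three \cite{KLS}, hence terminal \cite{Nam3}, and $M\to P$ is equidimensional \cite{Mat,Sch}. Let $\sigma$ be its symplectic form.

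If $T$ is killed by $n$, there is an \'etale map $\mu\colon T\to J$ with $\mu(z+a)=\mu(z)+na$. Set $\sigma_T=\mu^*\sigma$ and $\omega_T=\sigma_T^g$. These forms are regular on every smooth variety birational to $T$. The form $\sigma^g$ on $J$ is translation invariant, so up to a scalar $\omega_T$ does not depend on $n$ or $\mu$. For the same reason, it corresponds to a scalar multiple of $\sigma^g$ under any trivialisation of $T$ over $K_D$. For a smooth model $X$ of $T$, we write $K_X$ for the divisor of $\omega_T$. It is effective and vertical.

\begin{lem}\label{lem:order}
Let $f\colon X\to P$ be a smooth model of $T$ and $F\subset X$ a prime divisor.
\begin{enumerate}
\item[(i)] If $f(F)$ has codimension at least two, then $F$ is a component of $K_X$.
\item[(ii)] If $f(F)=D$ is a divisor with $C_D$ nodal and $F$ has multiplicity $e$ in $f^*D$, then $F$ has multiplicity at least $e-1$ in $K_X$.
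\item[(iii)] If $T(K_D)\neq\emptyset$, then some divisor of $X$ dominating $D$ is not a component of $K_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The valuation of $F$ restricts to $r\cdot{\rm ord}_{F'}$ for a divisor $F'$ over $M$, and $F'$ is exceptional as $M\to P$ is equidimensional. Its discrepancy $a$ is positive, and $\omega_T$ vanishes along $F$ to order $r(a+1)-1>0$.

(ii) The Jacobian has semi-abelian reduction along $D$, so the identity component $\mathcal N^0$ of its N\'eron model commutes with the base change $\ko_{P,D}\to\ko_{X,F}$, see \cite[\S7.4]{BLR}. After replacing $n$ by a multiple, $\mu$ thus extends to a morphism $\Spec\ko_{X,F}\to\mathcal N^0$. The form $\sigma^g$ is regular on $\mathcal N^0$, and $\mathcal N^0$ is smooth over $\ko_{P,D}$. So locally $\sigma^g={\rm d}u\wedge\eta$, with $\eta$ regular and $u$ an equation of $D$. The pull-back of ${\rm d}u$ vanishes to order $e-1$ along $F$.

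(iii) Over an \'etale neighbourhood of the generic point of $D$, the varieties $X$ and $M$ become birational, compatibly with their top forms. A divisor of $M$ over $D$ defines a valuation along which $\omega_T$ has order zero. It cannot be exceptional over the smooth variety $X$, on which $\omega_T$ is regular. So it is a divisor of $X$ after base change, and its image in $X$ is as required.
\end{proof}

\begin{prop}\label{prop:kappa}
Either $\kappa(T)=g$, or $\kappa(T)=0$ and $T$ has a $\QQ$-factorial terminal model on whose smooth locus $\sigma_T$ is symplectic. The second case occurs if $T\in\Sha(J)$. The first case occurs if $T(K_D)=\emptyset$ for some $D$ with $C_D$ nodal.
\end{prop}

\begin{proof}
Take a smooth model $X$. As $K_X$ is vertical, $\kappa(T)\leq g$. Suppose that for some $D$ all divisors dominating $D$ are components of $K_X$. Then $K_X\geq\varepsilon f^*D$ for some $\varepsilon>0$ by Lemma \ref{lem:order}(i), and $\kappa(T)=g$. If $T(K_D)=\emptyset$, then all divisors dominating $D$ have multiplicity at least two, by Hensel's lemma. For nodal $C_D$ we are then in this situation by Lemma \ref{lem:order}(ii).

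If there is no such $D$, then $K_X$ is very exceptional over $P$. By Lemma \ref{lem:order}(iii), this holds for $T\in\Sha(J)$. According to \cite[Thm.\ 1.8]{Bir}, a minimal model program over $P$ then terminates and contracts all of $K_X$. It does not change the generic fibre. The result is a $\QQ$-factorial terminal model on which $\omega_T$ has no zeros, so $\sigma_T$ is symplectic and $\kappa(T)=0$. The general fibre is Lagrangian, because this holds for $M$.
\end{proof}

\begin{prop}\label{prop:HKsha}
If $T$ is birational to a hyperk\"ahler manifold, then $T$ has a hyperk\"ahler model and $T\in\Sha(J)$.
\end{prop}

\begin{proof}
We have $\kappa(T)=0$, and by $(\ast)$ the model $f\colon X\to P$ of Proposition \ref{prop:kappa} is a hyperk\"ahler manifold. If $C_D$ is nodal, then $T(K_D)\neq\emptyset$ by the same proposition. For the other divisors $D$ we use \cite[Thm.\ 1.1]{KOS}, see also \cite{KV}: for a Lagrangian fibration $f$ of a hyperk\"ahler manifold over a projective space, the pull-back of a prime divisor is never of the form $eE$ with $e>1$. So the multiplicities of the components of $f^*D$ are coprime. A component of multiplicity $e$ gives a point of degree $e$ on $T_{K_D}$. Hence this torsor has a zero-cycle of degree one and is trivial.
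\end{proof}

\subsection{Twisted Picard varieties}
The next statement is the twisted form of a theorem of Kaledin, Lehn and Sorger, to which we reduce it.

\begin{prop}\label{prop:which}
The torsor $\tau(\alpha)$ is birational to a hyperk\"ahler manifold if and only if $\delta(\alpha)$ generates $\ZZ/k\ZZ$ or $h=2A$ with $(A.A)=2$.
\end{prop}

\begin{proof}
Decompose a representative of $\alpha$ in $H^2(S,\QQ)$ into its transcendental part $\alpha'$ and its algebraic part. Then $\tau(\alpha)=\Pic^d_{\alpha'}(C)$ with $d\equiv\pm\delta(\alpha)$ modulo $k$. Adding a multiple of $(h.h)$ to $d$, we may assume that the last entry of $v=(0,h,d+1-g)$ is not zero. Since $k$ divides $g-1$, we have $v=rw$ with $w$ primitive and $r=\gcd(k,d)$.

Let $M'$ be the projective moduli space of semistable $\alpha'$-twisted sheaves with these invariants, for a $v$-generic $H$, see \cite[\S3.2]{HM1}. It is a model of $\tau(\alpha)$. The class $\alpha'$ vanishes in $H^2(C_b,\QZ)$ for every curve $C_b$ in $|h|$. So, \'etale locally on $P$, an Azumaya algebra representing it becomes on $\kc$ the endomorphism algebra of a vector bundle that has degree zero on all components of all fibres. Tensoring with this bundle preserves reduced Hilbert polynomials. Hence $M'$ and $M_H(v)$ are \'etale locally isomorphic over $P$.

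If $r=1$, then $M'$ is a hyperk\"ahler manifold \cite{Yosh}. If $r=2$ and $w^2=2$, it has a hyperk\"ahler resolution \cite{LS,MZ}. These are the cases in the statement. In all other cases $M_H(v)$ is terminal and is singular at the points $[E^{\oplus r}]$ with $E$ stable \cite{KLS}. It is factorial at such a point, and the proof in \cite[\S5]{KLS} shows that this remains true after \'etale base change. Indeed, the parameter scheme of the GIT construction is a local complete intersection that is regular in codimension three, and the stabiliser ${\rm PGL}(r)$ has no characters. Therefore a small $\QQ$-factorialisation of $M'$ is an isomorphism over the corresponding points and is singular. Now apply $(\ast)$.
\end{proof}

\subsection{Exotic torsors have no smooth model}
We begin with the case that $B$ has only nodes, which is automatic for $g=3$.

\begin{prop}\label{prop:nodal}
If $B$ is nodal, then no exotic torsor is birational to a hyperk\"ahler manifold.
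\end{prop}

\begin{proof}
Suppose that $T$ is a counterexample and let $f\colon X\to P$ be a hyperk\"ahler model. It is equidimensional \cite{Mat}. Fix a line $R\subset B$ and a general closed point $b\in Z_R$. Let $U$ be the henselisation of $P$ at $b$ and $K_b$ its function field. We work over $U$. The curve over $b$ is
$$C_b=2\tilde R+\Gamma_1+\dots+\Gamma_5,$$
where $\tilde R$ is the $(-2)$-curve over $R$ and the $\Gamma_i$ are disjoint smooth curves with $(\Gamma_i.\tilde R)=1$. They are the $(-2)$-curves over the nodes $R\cap R_i$ of $B$, except that for $g=3$ the curve $\Gamma_5$ is the elliptic curve over the residual line of the plane section.

Accordingly, there are five smooth divisors $D_1,\dots,D_5\subset U$ of singular curves. They are given by the hyperplanes through $R\cap R_i$, with linear equation $d_i$, except that $D_5=D_0$ for $g=3$. Any two of them meet transversally along $Z_R$. The generic curve over $D_i$ consists of two smooth curves meeting transversally in two points. One of them specialises to $\Gamma_i$ and is denoted by the same symbol. So at $D_i$ the N\'eron model of $\Pic^d(C)$ has two components, distinguished by the parity of the degree on $\Gamma_i$. For $d=g-1$, we call the component containing the line bundles with Euler characteristic one on $\Gamma_i$ the \emph{stable} component. At all other divisors of $U$ the special fibre is connected and is also called stable.

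\smallskip\noindent
\emph{Step 1: The torsor over $U$.} The curve $\kc_U\to U$ has a section and $\Br(\kc_U)=0$, by proper base change and the Kummer sequence. So twisted Picard varieties are trivial over $K_b$. By Theorem \ref{thm:1}, $T$ therefore agrees over $K_b$ with $T_0$, for any pairing. Pair $R$ with $R_i$ and set $t_i=w_R-w_{R_i}$. All other linear forms in (\ref{eqn:exotic}) can be taken to be units at $b$, and units are squares. Hence
\begin{equation}\label{eqn:local}
T_{K_b}=[t_i\otimes d_i]\quad\text{for }i=1,2,3,
\end{equation}
and consequently $T_{K_b}=3T_{K_b}=[t_1\otimes d_1+t_2\otimes d_2+t_3\otimes d_3]$. The points $t_1,t_2,t_3$ span a subgroup $G\simeq(\ZZ/2\ZZ)^3$ of $J[2]$. Thus $T$ has a point $x$ over
$$K'=K_b(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$$
on which $\Gal(K'/K_b)\simeq G$ acts by translation. We are free to replace $x$ by $x+s$ with $s\in J(K_b)$.

\smallskip\noindent
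\emph{Step 2: The preimage in $X_U$ of every prime divisor $D\subset U$ is integral.} It is reduced by Lemma \ref{lem:order}(ii). The relative smooth locus of $X$ over $\ko_{U,D}$ maps birationally to the N\'eron model of $T$. This map is \'etale, since $\omega_T$ is regular on the target and has no zeros on the source. So it is an open immersion, and it suffices to show that the special fibre of the N\'eron model of $T$ is irreducible. This is clear unless $D=D_i$. In that case choose $j\in\{1,2,3\}$ with $j\neq i$. The section $w_R$ meets $\Gamma_i$ and $w_{R_j}$ does not, so $t_j$ lies in the non-trivial component. By (\ref{eqn:local}), the two geometric components for $T$ then form the double cover of $D_i$ given by $\sqrt{d_j}$. It is irreducible, because $d_j|_{D_i}$ has a simple zero along $Z_R$.

\smallskip\noindent
\emph{Step 3: A map to $\Pic^{g-1}(C)$.} Choose a line bundle $\kl$ on $C_b$ of degree two on $\tilde R$ and of degree $-1$ on $\Gamma_1,\Gamma_2,\Gamma_3$, such that $\kl(-\tilde R)$ has no cohomology on $\Gamma_4$ and $\Gamma_5$. Filter $\kl$ by taking the components of $C_b$ in the order
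$$\Gamma_1,\ \Gamma_2,\ \Gamma_3,\ \tilde R,\ \Gamma_4,\ \Gamma_5,\ \tilde R.$$
The two graded pieces on $\tilde R$ have degree $-1$, so no graded piece has cohomology. Extend $\kl$ to $\kc_U$. It then has degree $g-1$ and no cohomology on any fibre. Its class lies in the stable component at $D_4$ and $D_5$, and in the other component at $D_1,D_2,D_3$. The map
$$\psi\colon T\to\Pic^{g-1}(C),\quad z\mapsto2(z-x)+[\kl],$$
is defined over $K_b$ and is the quotient by $J[2]$. At any divisor $D\subset U$ it extends to an \'etale map of N\'eron models whose image in the special fibre is one full component. This component contains $[\kl]$ if and only if $\psi^{-1}[\kl]=x+J[2]$ has an unramified point, i.e.\ if and only if $D\neq D_1,D_2,D_3$. So the image is always the stable component.

\smallskip\noindent
\emph{Step 4: An affine open set.} Let $\Theta\subset\Pic^{g-1}(C)$ be the theta divisor and $\Theta'\subset X_U$ the closure of $\psi^{-1}(\Theta)$. We claim that $x$ can be chosen such that $\Theta'$ is ample.

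First, $2J(K_b)$ lies in a divisible subgroup of $J(K_b)$. Indeed, a point of $J(K_b)$ extends to a line bundle on $\kc_U$. The divisor in $\kc_U$ swept out by $\Gamma_i$ over $D_i$ has degree $-2$ on $\Gamma_i$ and zero on the other $\Gamma_j$. So the square of the line bundle can be twisted to have degree zero on all $\Gamma_i$, and then also on $\tilde R$. By the Kummer sequence, the line bundles on $\kc_U$ of degree zero on all components of $C_b$ form a divisible group.

Now let $H_X$ be ample on $X$. The generic fibre of $f$ has Picard number one over $K$, see \cite{Og}, so $H_X$ is numerically proportional to the principal polarisation of $T$. Hence there are $a,c>0$ such that $aH_X-c\Theta'$ defines a point of $\Pic^0(T)(K_b)=J(K_b)$, and after doubling $a$ and $c$ it lies in the divisible subgroup. Replacing $x$ by $x+s$ changes this point by $\pm4cs$, so we can make it zero. By Step 2 and equidimensionality, all vertical divisors of $X_U$ are principal. Thus $aH_X\sim c\Theta'$ on $X_U$, as claimed.

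It follows that $V=X_U\setminus\Theta'$ is affine. Translations by $J[2]$ are birational automorphisms of the hyperk\"ahler manifold $X$, hence isomorphisms in codimension one, and they preserve $\Theta'$. So they act regularly on $V$. They preserve the symplectic form $\sigma_T$, as one sees by taking $n$ even in its definition.

\smallskip\noindent
\emph{Step 5: The point $x$ extends to a morphism $U'\to V$,} where $U'$ is the normalisation of $U$ in $K'$. As $V$ is affine, it suffices to check this over $O=\ko_{U,D}$ for each prime divisor $D\subset U$.

Let $\bar J$ be the normalisation of the closure of $\Pic^{g-1}(C)$ in $M_H(0,h,0)\times_P\Spec O$. Its special fibre is irreducible and contains the stable component as a dense open subset. For $D=D_i$, this is because the remaining points of the moduli space over $D$ are direct sums of line bundles on the two components, which form a family of dimension $g-1$. The sheaves with non-zero cohomology form an ample Cartier divisor $\bar\Theta$ on $\bar J$, see \cite{Ale}. The bundle $\kl$ has no cohomology, so it is semistable and defines an $O$-point of $\bar J\setminus\bar\Theta$. In particular, $\bar\Theta$ is the closure of $\Theta$.

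Let $\bar X\to\bar J$ be the normalisation in $\psi$. The group $J[2]$ permutes the components of the special fibre of $\bar X$ transitively. By Step 3, the special fibre of $X_O$ is birational to one of them, and by Step 2 this one is invariant. So $X_O$ and $\bar X$ are isomorphic in codimension one. The closure of $\psi^{-1}(\Theta)$ is ample on both, whence $X_O\simeq\bar X$. Since $\psi(x)=[\kl]$, the closure of $x$ in $X_O$ avoids $\Theta'$, as required.

\smallskip\noindent
\emph{Step 6: A fixed point.} The forms $d_1,d_2$ are part of a coordinate system and $d_3$ is a linear combination of them with non-zero coefficients. So $U'$ is the normal scheme defined by $z_i^2=d_i$, $i=1,2,3$. The locus $z_1=z_2=z_3=0$ is fixed pointwise by $G$ and maps isomorphically onto $Z_R\times_PU$. The morphism $U'\to V$ is equivariant. Hence $G$ fixes a closed point of $V$ over $b$, and the fixed locus has dimension at least $g-2$ there.

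The action of $G$ on the tangent space at this point is faithful and symplectic. Its characters take values in $\{\pm1\}$, so all eigenspaces are symplectic. By faithfulness, at least three non-trivial characters occur. Therefore $2g\geq6+(g-2)$, which contradicts $g\leq3$.
\end{proof}

\subsection{Triple points}
It remains to allow three of the six lines to be concurrent.

\begin{prop}\label{prop:triple}
No exotic torsor is birational to a hyperk\"ahler manifold.
\end{prop}

\begin{proof}
We may assume $g=2$. Suppose that $T=T_0+\tau(\alpha)$ is birational to a hyperk\"ahler manifold. Move the six lines, with their pairing, over a smooth pointed curve $(\Delta,0)$ such that their union is nodal for $t\neq0$. After a base change, the double planes admit a simultaneous resolution, and a class in $H^2(S,\mu_n)$ representing $\alpha$ extends to it. The class (\ref{eqn:exotic}) also varies algebraically with the lines. We obtain a torsor for the relative Jacobian over an open subset of $P\times\Delta$ meeting $P\times\{0\}$. Its restrictions $T^{(t)}$ to the fibres are exotic, and $T^{(0)}=T$.

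By Proposition \ref{prop:kappa}, each $T^{(t)}$ has a terminal model with trivial canonical class. After a further base change, semistable reduction and the minimal model program \cite{Fuj} therefore give a birational projective family $\kx\to\Delta$ with reduced fibres, such that $(\kx,\kx_0)$ is dlt and $K_\kx$ is $\QQ$-linearly trivial over $\Delta$. Since $T$ is not uniruled, it is birational to a component of $\kx_0$. By adjunction, this component is all of $\kx_0$ and has canonical singularities, cf.\ \cite{KLSV}.

By $(\ast)$, a $\QQ$-factorial terminalisation $\tilde\kx_0\to\kx_0$ is a hyperk\"ahler manifold, and so a symplectic resolution. Then \cite[Thm.\ 2.2]{Nam1} says that the blow-down map ${\rm Def}(\tilde\kx_0)\to{\rm Def}(\kx_0)$ is finite and surjective. Hence, for small $t$, the variety $\kx_t$ is resolved by a deformation of $\tilde\kx_0$. This deformation is K\"ahler and Moishezon, so it is a projective hyperk\"ahler manifold. For general small $t$ it is birational to $T^{(t)}$, contradicting Proposition \ref{prop:nodal}.
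\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2}.}
If $T$ is birational to a hyperk\"ahler manifold, then $T\in\Sha(J)$ by Proposition \ref{prop:HKsha}, and $T\in\im(\tau)$ by Proposition \ref{prop:triple}. Together with Proposition \ref{prop:which}, this proves (i). Part (ii) is contained in Proposition \ref{prop:kappa}. If $h$ is ample, then all $C_D$ are nodal, so the same proposition shows that $\kappa(T)=0$ if and only if $T\in\Sha(J)$. In the two cases of Theorem \ref{thm:1}(ii) the branch curve is singular, so $h$ is not ample. Hence $\Sha(J)=\im(\tau)$ for ample $h$, which gives (iii).\qed

\end{document}
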